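\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[A short way to the other side of the quarter plane]{A short way to the other side of the~quarter~plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walks in the quarter plane; Hitting probabilities; Supermartingales; Last-exit decomposition}
\subjclass{Primary 60G50; Secondary 60G42; 60J45}

\begin{document}

\begin{abstract}
A nearest-neighbor random walk in the quarter plane that starts far out along the horizontal axis is unlikely to reach the vertical axis first. Van Leeuwaarden and Raschel found the asymptotics of this probability by solving a boundary value problem with a conformal gluing function. We prove their zero-drift theorem, constant included, in one page, using only Taylor's formula and optional stopping. The proof shows more: uniformly in the starting point, the probability equals its Brownian counterpart up to a relative error inversely proportional to the distance from the corner. This justifies an interchange of limits that they left open. We also give elementary proofs of their asymptotics for walks with negative drift.
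\end{abstract}

\maketitle

\section{Introduction}

Let a random walk with nearest-neighbor steps start at a point $(i,j)$ of the quarter plane, and let $h(i,j)$ be the probability that the first axis it touches is the vertical one. When $j$ is fixed and $i$ is large, this is a rare event. The main theorem of van Leeuwaarden and Raschel \cite{LR} says how rare: if the drift is zero, then $h(i,j)\sim Aj/i$ with an explicit constant $A$. The purpose of this paper is to give a short and self-contained proof of that theorem.

The question comes from interacting particle systems. In a model of nucleosome sliding studied by van Opheusden and Redig (see \cite{Op}), the two coordinates are the gaps between three particles on a line, and $h$ is the probability that the wide gap closes before the narrow one. In the one-dimensional voter model \cite{BFMP} they are the lengths of the last two finite blocks of opinions, and $h$ is the probability that the short block outlives the long one. Both walks have zero drift. A walk with negative drift appears in the work of Godr\`eche {\it et al.}~\cite{Godr} on symmetry breaking in an exclusion process.

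The proof in \cite{LR}, which is the only one we know of, follows the analytic method of \cite{FIM}. A functional equation for the exit distribution is turned into a boundary value problem on a curve. This problem is solved by a Cauchy integral involving a conformal gluing function, as in \cite{KuRa}. The zero-drift gluing function is taken from \cite{FR}, and the integral is expanded at its singular endpoint. Probabilistic methods for walks in cones also give asymptotics of exit distributions, by way of conditioned local limit theorems; see Denisov and Wachtel \cite{DW2} for a related gambler's ruin problem.

We use none of these tools. After a linear change of coordinates, the polar angle has the right boundary values and is harmonic for the walk up to an error $O(r^{-3})$. We write down a function of size $(\text{angle})/r$ that is superharmonic by a margin of order $r^{-3}$. Optional stopping then shows that it bounds the accumulated error.

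The comparison principle behind this argument is old. It is Gerschgorin's majorant method for finite difference schemes \cite{Ger}; see Laasonen \cite{Laa} for such error estimates in domains with corners. Lyapunov functions of the form $r^{\alpha}g(\omega)$ are a standard tool for walks in wedges \cite{AIM,MMW}, and our change of coordinates is the one that \cite[Section 5]{LR} takes from \cite{AIM}. The closest work in method is that of Denisov and Wachtel \cite{DW1}. They construct the positive harmonic function of a walk killed outside a cone by adding a superharmonic correction to the Brownian one and shifting into the cone. Their correction is a Green potential, which has to be estimated. Our contribution is to observe that for $h$ an elementary function does this job, and that it is small enough near the horizontal axis to give the exact asymptotics.

For walks with negative drift we use other classical tools: a last-exit decomposition \cite{Sp}, the enumeration of Motzkin paths and Darboux's method \cite{FS}, and Kolmogorov's inequality. Asymptotics of Green functions for quadrant walks with drift can be found in \cite{KuRa,IR}. Walks with drift parallel to an axis are compared with half-plane walks in \cite{NW}.

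\section{Main results}

Let $(X(n),Y(n))_{n\geq0}$ be a random walk on $\ZZ^2$ whose step equals $(k,\ell)$ with probability $p_{k,\ell}$, and write $\PP_{(i,j)}$ for its law when it starts at $(i,j)$. Put
\[
S=\inf\{n\geq0:X(n)=0\},\qquad T=\inf\{n\geq0:Y(n)=0\},
\]
and, for $i\in\ZZ$ and $j\geq1$,
\[
h(i,j)=\PP_{(i,j)}[S\leq T].
\]
For $i,j\geq1$ this is the probability studied in \cite{LR}; as there, the origin counts as part of the vertical axis. The behavior of the walk after it meets an axis does not affect this probability, so we let it move freely. We write
\[
\mu_1=\sum kp_{k,\ell},\quad \mu_2=\sum \ell p_{k,\ell},\quad
\sigma_1^2=\sum k^2p_{k,\ell},\quad \sigma_2^2=\sum \ell^2p_{k,\ell},
\]
and we keep the labels of \cite{LR} for the following assumptions.
\begin{enumerate}[leftmargin=3.4em]
\item[(H1)] Every step leads to one of the eight nearest neighbors.
\item[(H2)] Among any three cyclically consecutive neighbors, at least one has positive probability.
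\item[(H2$'$)] $p_{0,1}=p_{1,1}=p_{1,0}=0$, both $p_{-1,1}$ and $p_{1,-1}$ are positive, and $p_{-1,1}+p_{1,-1}<1$.
\item[(H3)] Some horizontal or vertical step has positive probability.
\item[(H4)] $\mu_1\leq0$ and $\mu_2\leq0$.
\end{enumerate}
In each theorem below $Y$ is a non-constant walk with steps in $\{-1,0,1\}$ and non-positive drift, so $T<\infty$ almost surely.

Under (H2) the steps do not lie on one line through the origin. By the Cauchy--Schwarz inequality we can therefore define
\begin{equation}\label{theta}
\theta=\arccos\bigg(-\frac{\sum k\ell\, p_{k,\ell}}{\sigma_1\sigma_2}\bigg)\in(0,\pi),\qquad \beta=\frac{\sigma_2}{\sigma_1}.
\end{equation}
The invertible linear map
\[
\phi(x,y)=(\beta x+y\cos\theta,\ y\sin\theta)
\]
sends the quarter plane onto a wedge of opening $\theta$. Let $r(x,y)$ and $\omega(x,y)\in[0,\theta]$ be the polar coordinates of $\phi(x,y)$. Our main result is the following uniform version of \cite[Theorem 1]{LR}.

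\begin{thm}\label{zero}
Assume {\rm(H1)}, {\rm(H2)} and $\mu_1=\mu_2=0$. There is a constant $C$ such that, for all $i,j\geq1$,
\begin{equation}\label{uniform}
\bigg|h(i,j)-\frac{\omega(i,j)}{\theta}\bigg|\leq\frac{C}{i+j}\cdot\frac{\omega(i,j)}{\theta}.
\end{equation}
In particular, as $i\to\infty$ with $j$ fixed, or more generally with $j=o(i)$,
\begin{equation}\label{asym}
h(i,j)\sim A\,\frac ji,\qquad A=\frac{\sin\theta}{\beta\theta}.
\end{equation}
\end{thm}

This is the constant of \cite[Section 5]{LR}, and (H3) is not needed. In the nucleosome model the four horizontal and vertical steps have weight $\lambda$ and the steps $\pm(1,-1)$ have weight $\nu$. Then $\beta=1$ and $\cos\theta=\nu/(\nu+\lambda)$, and $A=\sin\theta/\theta$ is the value predicted by van Opheusden and Redig. The voter model is the case $\lambda=\nu$, for which $A=3\sqrt3/(2\pi)$.

We turn to the companion results for walks with drift. The first corresponds to \cite[Theorems 2 and 3]{LR}.

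\begin{thm}\label{negative}
Assume {\rm(H1)}, {\rm(H3)}, one of {\rm(H2)} and {\rm(H2$'$)}, and $\mu_1\leq0$, $\mu_2<0$. There are constants $\rho\in(0,1)$, $\gamma>1$ and $B\in(0,\infty)$ such that, for each $j\geq1$,
\[
h(i,j)\sim B\,j\gamma^j\,\frac{\rho^i}{i^{3/2}},\qquad i\to\infty.
\]
\end{thm}

The constants are given in Section \ref{sec_drift}. There $B$ is a convergent series of escape probabilities. We do not recover its expression through the gluing function, nor the exact integral formula for $h$ in \cite{LR}.

\medskip

\noindent{\bf Remark.}
Theorem 3 of \cite{LR} is stated under (H1) and (H2$'$) alone, these being said to imply (H3) and (H4). They imply neither, and a condition on the drift is necessary. For example, take $p_{-1,1}=3/5$ and $p_{1,-1}=p_{0,-1}=1/5$. Then $S<\infty$ almost surely, so $h(i,j)\geq\PP_{(i,j)}[T=\infty]=1-(2/3)^j$ for all $i\geq1$. This is why the hypotheses are spelled out in Theorem \ref{negative}.

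\medskip

The last result is \cite[Theorem 4]{LR}.

\begin{thm}\label{mixed}
Assume {\rm(H1)}, one of {\rm(H2)} and {\rm(H2$'$)}, and $\mu_1<0=\mu_2$. For each $j\geq1$,
\[
h(i,j)\sim D\,\frac{j}{i^{1/2}},\qquad i\to\infty,\qquad D=\sqrt{\frac{2|\mu_1|}{\pi\sigma_2^2}}.
\]
\end{thm}

For the tandem queue with $p_{1,0}=\lambda<\nu=p_{-1,1}=p_{0,-1}$, this gives $D=\sqrt{(\nu-\lambda)/(\pi\nu)}$, in agreement with \cite{LR}.

Section \ref{sec_zero} contains the whole proof of Theorem \ref{zero}. Theorems \ref{negative} and \ref{mixed} are proved, independently of it, in Section \ref{sec_drift}. In Section \ref{sec_cont} we compare the zero-drift walk with its continuum limit.

\section{Asymptotic analysis in the zero-drift case}\label{sec_zero}

\begin{proof}[Proof of Theorem \ref{zero}]
For a function $f$ on the closed quarter plane, and $i,j\geq1$, put
\[
Lf(i,j)=\sum p_{k,\ell}f(i+k,j+\ell)-f(i,j).
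\]
Since $\phi$ is linear and invertible, $r(i,j)$ lies between two positive multiples of $i+j$.

\medskip

\textit{Step 0: Taylor's formula.} By \eqref{theta} we have $\beta^2\sigma_1^2=\sigma_2^2$ and $\beta\sum k\ell\,p_{k,\ell}=-\sigma_2^2\cos\theta$. Hence the image of a step under $\phi$ has mean zero and covariance $s^2I$, where $s=\sigma_2\sin\theta$. Let $g$ be smooth on $[0,\theta]$. In the wedge, the function $r^{-m}g(\omega)$ has Laplacian $r^{-m-2}(m^2g+g'')$ and third derivatives $O(r^{-m-3})$. The steps are bounded, so as $i+j\to\infty$,
\begin{equation}\label{taylor}
L\big[r^{-m}g(\omega)\big]=\frac{s^2}{2}\,\frac{m^2g(\omega)+g''(\omega)}{r^{m+2}}+O(r^{-m-3}).
\end{equation}

\textit{Step 1: the angle is almost harmonic.} Let $u=\omega/\theta$, with $u(0,0)=1$. Then $u=1$ on the vertical axis and $u=0$ on the rest of the horizontal axis. The walk cannot jump over an axis, so with $\tau=\min(S,T)<\infty$,
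\begin{equation}\label{boundary}
h(i,j)=\EE_{(i,j)}\big[u(X(\tau),Y(\tau))\big].
\end{equation}
By \eqref{taylor} with $m=0$, there is a constant $C_1$ such that
\begin{equation}\label{Lu}
|Lu(i,j)|\leq C_1(i+j)^{-3}
\end{equation}
for $i+j$ large. Only finitely many points are left out, so after increasing $C_1$ this holds for all $i,j\geq1$.

\medskip

\textit{Step 2: a majorant.} Let
\[
v=\frac{g(\omega)}{r},\qquad g(\omega)=\cos(\omega-\theta/2)-\cos(\theta/2).
\]
On $[0,\theta]$ we have $0\leq g(\omega)\leq\omega$ and $g+g''=-\cos(\theta/2)<0$. By \eqref{taylor} with $m=1$, there are $\delta>0$ and an integer $K\geq1$ such that $Lv(i,j)\leq-\delta(i+j)^{-3}$ whenever $i+j\geq K$. The shifted function $w(i,j)=v(i+K,j)$ is bounded and non-negative on the closed quarter plane. For all $i,j\geq1$ it satisfies
\begin{equation}\label{Lw}
Lw(i,j)\leq-\delta(i+j+K)^{-3}\leq-\delta(1+K)^{-3}(i+j)^{-3}.
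\end{equation}

\textit{Step 3: optional stopping.} By \eqref{Lu} and \eqref{Lw}, there is $M>0$ such that $L(Mw\pm u)\leq0$ for all $i,j\geq1$. Evaluated along the walk stopped at $\tau$, the two functions $Mw\pm u$ are thus bounded supermartingales. Using $w\geq0$ and \eqref{boundary}, we get
\[
(Mw\pm u)(i,j)\geq\EE_{(i,j)}\big[(Mw\pm u)(X(\tau),Y(\tau))\big]\geq\pm h(i,j).
\]
In other words, $|h-u|\leq Mw$. A shift to the right decreases the angle, so
\[
w(i,j)\leq\frac{\omega(i+K,j)}{r(i+K,j)}\leq C_2\,\frac{\omega(i,j)}{i+j}
\]
for a constant $C_2$. This proves \eqref{uniform}. Finally, if $j/i\to0$, then
\[
\omega(i,j)=\arctan\frac{j\sin\theta}{\beta i+j\cos\theta}\sim\frac{\sin\theta}{\beta}\,\frac ji,
\]
and \eqref{asym} follows.
\end{proof}

\noindent{\bf Remark.}
The function $v$ is easy to guess. We need a Laplacian equal to a negative multiple of $r^{-3}$, and $\Delta(1/r)=r^{-3}$. Adding the harmonic function $\cos(\omega-\theta/2)/r$ to $-\cos(\theta/2)/r$ makes the result vanish on both sides of the wedge.

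\medskip

\noindent{\bf Remark.}
For fixed $j$, \eqref{uniform} gives $h(i,j)=Aj/i+O(i^{-2})$, which is also the error term obtained in \cite{LR}. Moreover, the proof applies without change to any walk with zero drift and non-degenerate covariance whose steps lie in a finite subset of $\{-1,0,1,2,\ldots\}^2$.

\section{Asymptotic analysis in the negative-drift case}\label{sec_drift}

In Subsections \ref{sub_weights}--\ref{sub_neg} we work under the assumptions of Theorem \ref{negative}, and $j\geq1$ is fixed.

\subsection{Basic properties of the step weights}\label{sub_weights}

Group the steps according to their vertical component, and set
\[
a(x)=\sum_kp_{k,1}x^k,\qquad b(x)=\sum_kp_{k,0}x^k,\qquad c(x)=\sum_kp_{k,-1}x^k.
\]
These Laurent polynomials are normalized differently from their namesakes in \cite{LR}. Let $q=4ac/(1-b)^2$.

\begin{lem}\label{weights}
There is $\rho\in(0,1)$ such that
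\begin{enumerate}[label={\rm(\roman*)}]
\item $b(\rho)<1$, $q(\rho)=1$ and $q'(\rho)<0$;
\item $|q(x)|\leq1$ and $q(x)\neq1$ whenever $|x|=\rho$ and $x\neq\rho$;
\item $\gamma=\sqrt{c(\rho)/a(\rho)}>1$.
\end{enumerate}
\end{lem}

\begin{proof}
Each of (H2) and (H2$'$) implies that neither $a$ nor $c$ is identically zero, and that some step goes to the left. Each also implies that if $p_{-1,0}=0$, then $p_{-1,1}+p_{0,1}$ and $p_{-1,-1}+p_{0,-1}$ are both positive. So $b$ or $ac$ contains a negative power of $x$, and $\psi=b+2\sqrt{ac}$ tends to infinity as $x\downarrow0$. Since $a(1)<c(1)$, we have $\psi(1)<a(1)+b(1)+c(1)=1$. Let $\rho$ be the largest root of $\psi=1$ in $(0,1)$.

(i) On $[\rho,1]$ we have $\psi\leq1$, hence $b<1$. Therefore $q=4ac\sum_{n\geq0}(n+1)b^n$ is a Laurent series with non-negative coefficients, convergent for $\rho\leq|x|\leq1$. In particular $q$ is a convex function of $\log x$ on $[\rho,1]$. As $q(\rho)=1>q(1)$, we get $q'(\rho)<0$.

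(ii) For $|x|=\rho$ we have $|q(x)|\leq q(\rho)=1$, and $q(x)=1$ forces $(x/\rho)^k=1$ for every exponent $k$ occurring in $q$. It suffices to find two consecutive exponents, or the exponent $-1$. If $b\not\equiv0$, the terms $ac$ and $acb$ provide two consecutive exponents. If $b\equiv0$, then by (H3) the exponent $0$ occurs in $a$ or $c$, and so does $-1$, since some step goes to the left. If they occur in the same one, $ac$ has two consecutive exponents. Otherwise $ac$ has the exponent $-1$.

(iii) Since $\mu_1\leq0$ and some step goes to the left, for $0<x<1$ we have
\[
a(x)+b(x)+c(x)-1=(1-x)\Big(\frac1x\sum_\ell p_{-1,\ell}-\sum_\ell p_{1,\ell}\Big)>0.
\]
If $a(x)=c(x)$ at some $x\in[\rho,1)$, this would say that $\psi(x)>1$, which is false. So the inequality $a(1)<c(1)$ persists on $[\rho,1]$.
\end{proof}

The number $\rho$ is the branch point called $x_2$ in \cite{LR}.

\subsection{Exact hitting probabilities}

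For $y\geq1$ define the escape probability
\[
e(y)=\PP_{(0,y)}[X(n)\neq0\text{ for all }1\leq n\leq T].
\]
We shall use nothing about it except that $0\leq e(y)\leq1$. With the principal square root, put
\[
N(x)=\frac{2}{(1-b(x))\big(1+\sqrt{1-q(x)}\,\big)},
\]
and let
\[
\Phi(x,t)=(c(x)t)^j+t\sum_{y\geq1}e(y)\sum_{m=1}^{\min(j,y)}(c(x)t)^{j-m}(a(x)t)^{y-m}.
\]
By comparison with a geometric series, $\Phi$ is analytic on $\{x\neq0,\ |a(x)t|<1\}$. Since $q(\rho)=1$,
\begin{equation}\label{atrho}
N(\rho)=\frac1{\sqrt{a(\rho)c(\rho)}},\qquad c(\rho)N(\rho)=\gamma,\qquad a(\rho)N(\rho)=\frac1\gamma<1.
\end{equation}

\begin{prop}\label{exact}
For $|x|=\rho$ we have $|a(x)N(x)|<1$ and
\[
\sum_{i\in\ZZ}h(i,j)x^{-i}=\Phi(x,N(x)),
\]
where the series converges absolutely.
\end{prop}

\begin{proof}
Decompose the event $\{S\leq T\}$ according to the last time $n\leq T$ at which $X(n)=0$. With $e(0)=1$, the Markov property gives
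\[
h(i,j)=\sum_{y\geq0}e(y)\sum_{n\geq0}\PP_{(i,j)}[n\leq T,\ X(n)=0,\ Y(n)=y].
\]
Multiply by $x^{-i}$ and sum over $i\in\ZZ$, first for $x=\rho$, where all terms are non-negative. The exponent $-i$ is the horizontal displacement of the path. So the result is $\sum_{y\geq0} e(y)G_y$, where $G_y$ is the total weight of the one-dimensional paths from $j$ to $y$ that are positive except possibly at their endpoint. Here the steps $+1$, $0$, $-1$ carry the weights $a(x)$, $b(x)$, $c(x)$.

Call a path a loop if it ends at its initial level and never goes below it. Erasing the flat steps of a loop leaves a Dyck path. Hence the loops from a given level have total weight
\[
\sum_{n\geq0}\frac1{n+1}\binom{2n}{n}\frac{(ac)^n}{(1-b)^{2n+1}}=N(x),
\]
the Catalan series being absolutely convergent for $|q|\leq1$. A first passage to the level below is a loop followed by a down step, so $G_0=(cN)^j$. A path from $j$ to $y\geq1$ with lowest level $m\geq1$ splits uniquely into $j-m$ such first passages, one loop, and $y-m$ pieces each made of an up step followed by a loop. Its contribution, summed over all such paths, is $(cN)^{j-m}N(aN)^{y-m}$. Summing over $m$ and $y$ gives $\Phi(x,N(x))$.

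For $x=\rho$ this is finite by \eqref{atrho}. For $|x|=\rho$ every series above is dominated termwise by the one for $x=\rho$. So the computation remains valid, and $|a(x)N(x)|\leq1/\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{negative} (negative vertical drift)}\label{sub_neg}

We show that the theorem holds with $\rho$ and $\gamma$ as in Lemma \ref{weights}, and with
\[
B=\frac\kappa2\sqrt{\frac{\rho|q'(\rho)|}{\pi}},\qquad \kappa=1+N(\rho)\sum_{y\geq1}y\,e(y)\gamma^{-y}\in[1,\infty).
\]

\begin{proof}
Put $\zeta=\rho/x$. By Proposition \ref{exact}, $h(i,j)\rho^{-i}$ is the $i$th Fourier coefficient of the function $H(\zeta)=\Phi(x,N(x))$ on the unit circle. By Lemma \ref{weights}(ii), $H$ is smooth away from $\zeta=1$. Near $\zeta=1$, Lemma \ref{weights}(i) shows that $\sqrt{1-q(x)}$ is the product of $\sqrt{1-\zeta}$ and an analytic function whose value at $1$ is $\sqrt{\rho|q'(\rho)|}$. (The principal roots match because $1-q(x)$ and $1-\zeta$ both have non-negative real part.) Near $\zeta=1$ we therefore have a convergent expansion
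\[
H(\zeta)=\sum_{k\geq0}\alpha_k(1-\zeta)^{k/2},\qquad
\alpha_1=-\sqrt{\rho|q'(\rho)|}\;N(\rho)\,\partial_t\Phi(\rho,N(\rho)).
\]
The operator $t\,\partial_t$ multiplies each term of $\Phi$ by its degree in $t$, and
\[
\sum_{m=1}^{\min(j,y)}(j+y-2m+1)=jy.
\]
Together with \eqref{atrho}, this gives $N(\rho)\,\partial_t\Phi(\rho,N(\rho))=\kappa j\gamma^j$.

The function $H(\zeta)-\alpha_1(1-\zeta)^{1/2}-\alpha_3(1-\zeta)^{3/2}$ is of class $C^2$ on the circle, so its Fourier coefficients are $O(i^{-2})$. By the binomial series, the coefficient of $\zeta^i$ is asymptotic to $-i^{-3/2}/(2\sqrt\pi)$ in $(1-\zeta)^{1/2}$, and is $O(i^{-5/2})$ in $(1-\zeta)^{3/2}$. Hence
\[
h(i,j)\rho^{-i}\sim-\frac{\alpha_1}{2\sqrt\pi}\,i^{-3/2}=Bj\gamma^j\,i^{-3/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{mixed} (zero vertical drift)}

\begin{proof}
The walk $Y$ is symmetric with steps in $\{-1,0,1\}$, and $\sigma_2>0$. The reflection principle and the local central limit theorem give, as $n\to\infty$,
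\begin{equation}\label{tail}
\PP_{(i,j)}[T>n]=\PP[-j<Y(n)-Y(0)\leq j]\sim\frac{2j}{\sqrt{2\pi\sigma_2^2n}}.
\end{equation}
(If $Y$ has no flat steps, then $j$ of these $2j$ values can occur, each with twice the usual mass.) This probability does not depend on $i$.

Fix $\varepsilon\in(0,1)$. By Kolmogorov's inequality, outside an event of probability $O(1/i)$ we have $|X(n)-i-\mu_1n|<\varepsilon i$ for all $n\leq3i/|\mu_1|$. In that case $n_-<S\leq n_+$, where
\[
n_-=\lfloor(1-\varepsilon)i/|\mu_1|\rfloor,\qquad n_+=\lceil(1+\varepsilon)i/|\mu_1|\rceil.
\]
It follows that
\[
\PP_{(i,j)}[T>n_+]-O(1/i)\leq h(i,j)\leq\PP_{(i,j)}[T>n_-]+O(1/i).
\]
Multiply by $i^{1/2}$, apply \eqref{tail} as $i\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\section{Continuum limit in the zero-drift case}\label{sec_cont}

Return to the assumptions of Theorem \ref{zero}. Let $h^c(x,y)$ be the probability that a Brownian motion started at $(x,y)$, with the same covariance as the walk, leaves the quarter plane through the vertical axis. Its image under $\phi$ is an isotropic Brownian motion, which avoids the origin, and the polar angle is bounded and harmonic in the wedge. Hence $h^c=\omega/\theta$, as found in \cite[Section 5]{LR}.

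It is observed in \cite{LR} that $h$ and $h^c$ have the same asymptotic constant. The interchange of the scaling limit and the limit $x\to\infty$, which would explain this, is left there as an open problem. It follows from the uniformity in Theorem \ref{zero}.

\begin{cor}
For all integers $n,x,y\geq1$,
\[
\bigg|\frac{h(nx,ny)}{h^c(x,y)}-1\bigg|\leq\frac{C}{n(x+y)}.
\]
Moreover, for fixed $y$,
\[
\lim_{n\to\infty}\lim_{x\to\infty}\frac xy\,h(nx,ny)=\lim_{x\to\infty}\lim_{n\to\infty}\frac xy\,h(nx,ny)=A.
\]
\end{cor}

\begin{proof}
Since $\omega(nx,ny)=\omega(x,y)$, the inequality is \eqref{uniform}. It shows that $h(nx,ny)/h^c(x,y)\to1$ when either $n$ or $x$ tends to infinity. As $(x/y)h^c(x,y)\to A$ when $x\to\infty$, both iterated limits equal $A$.
\end{proof}

\end{document}
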